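# Generalized configuration spaces: representation stability by long exact sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Write $\Delta_{\le\ell}M^m$ and $\Delta_\ell M^m$ for the spaces of $m$-tuples of points of $M$ that take at most $\ell$, respectively exactly $\ell$, distinct values. Let $M$ be a connected oriented pseudomanifold of dimension $d\ge2$. Arabia proved that the representations of $S_m$ on the Borel–Moore cohomology in degree $i$ of $\Delta_{\le m-a}M^m$ and of $\Delta_{m-a}M^m$ are monotone and stable for $m\ge4i+4a$ if $d=2$, and for $m\ge2i+4a$ if $d\ge3$. We prove this theorem, with the same ranges, by one induction on $i$ (Theorem 3.4). The proof uses the long exact sequence of a closed subspace, the Künneth formula, the five lemma and Pieri's rule. It needs no spectral sequence. We also derive Arabia's character formula for $i$-acyclic spaces by counting injections into a finite set (Theorem 4.3).

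**Résumé.** Nous redémontrons le théorème de stabilité d'Arabia, avec les mêmes rangs, par une récurrence sur le degré. Sa formule des caractères s'obtient ensuite par un dénombrement.

## 0. Introduction

This note has two aims.

- To give a short, self-contained proof of the representation stability theorem of [Ar, §9.3].
- To shorten the computation, in [Ar, §10], of the character of $S_m$ on the cohomology of the configuration spaces of an $i$-acyclic space.

**0.1. The stability theorem.** Coefficients lie in a field $k$ of characteristic zero. Following [Ar], $F_m(M)=\Delta_mM^m$ is the usual configuration space, and $\Delta_{?\ell}$ stands for either $\Delta_{\le\ell}$ or $\Delta_\ell$. We put
$$H^i_{BM}(\Delta_{?\ell}M^m)=H_c^{\ell d-i}(\Delta_{?\ell}M^m)^\vee\otimes\operatorname{sgn}^{\otimes d}.$$
When $M$ is an oriented manifold, $H^i_{BM}(F_m(M))$ is ordinary cohomology.

**Theorem (3.4).** *Let $M$ be a connected oriented pseudomanifold of finite type and of dimension $d\ge2$. For $a,i\ge0$, put*
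$$w=2i+2a\quad\text{if } d=2,\qquad w=i+2a\quad\text{if } d\ge3 .$$
*The family $\{H^i_{BM}(\Delta_{?m-a}M^m)\}_m$ is monotone and stable for $m\ge2w$. Its characters and its dimensions are polynomial in the same range. The dimension of its $S_m$-invariants is constant for $m\ge w$.*

The last assertion contains the ranges obtained for the quotients in [Ar, §11], and improves some of them for $\Delta_{\le m-a}$.

**0.2. The method.** The proof in [Ar] first treats $i$-acyclic spaces, for which the long exact sequence of the pair $(\Delta_{\le\ell},\Delta_{\le\ell-1})$ breaks into short ones. It reaches general $M$ through a spectral sequence that compares $F_m(M)$ with configuration spaces of $M\times\mathbb R_{>0}$. Both steps depend on a study of induction functors on FI-modules.

Our starting point is that the long exact sequence does not have to break. It contains the segment
$$H^i_{BM}(M^m)\longrightarrow H^i_{BM}(F_m(M))\longrightarrow H^{i+1-d}_{BM}(\Delta_{\le m-1}M^m).$$
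The left term is known by the Künneth formula. The right term has lower degree, and its space is a union of configuration spaces with fewer points. Passing to those strata raises our bounds by $2$ for each collision, and the drop in degree makes up for this. So an induction on $i$ closes.

**0.3. The $i$-acyclic case.** When the sequences do break, they give a recursion for the character of $F_m$. The number of equivariant injections into a finite set obeys the same recursion, and the closed formula follows (Theorem 4.3). For completeness we include the splitting itself, with Arabia's argument (Proposition 4.1). The results of [Ar] on Leray spectral sequences are not revisited.

**0.4. Other approaches to stability.** For manifolds and $a=0$ the theorem is due to Church [Ch], who introduced monotonicity and used Totaro's spectral sequence [To]. Miller and Wilson [MW] treat manifolds by FI-hyperhomology. Petersen [P1] proved finite generation for singular spaces, without an explicit range. His spectral sequence, like those of Tosteson [Ts] and Bibby–Gadish [BG], involves the homology of partition lattices. Ho [Ho] obtains quantitative results by factorization homology and Koszul duality. Petersen [P2] gives a different proof and a generalization of the $i$-acyclic results, using models for the cochains.

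Our ingredients have the following sources.

- Comparing configurations with a symmetric product, by induction on the number of distinct points and with compact supports, is the method of Arnold [An] and Segal [Se, Appendix] for unordered configurations. See also Kupers–Miller [KM].
- The weight and the coinvariant functors $\Phi_t$ come from Church–Ellenberg–Farb [CEF]. Proposition 2.3 is a variant of their Proposition 3.3.3. A related passage from twisted homological stability to representation stability is credited to Galatius in [Pa, Remark 1.8].
- Hypothesis (H) below is the one used in [P1].
- The step from $\Delta_{m-a}$ to $\Delta_{\le m-a}$ by a long exact sequence already appears in [Ar].

The contribution here is to run the Arnold–Segal induction on all the functors $\Phi_t$ at once. In that form it needs neither $i$-acyclicity nor a manifold, and it gives exactly the ranges of [Ar].

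## 1. Generalized configuration spaces

### 1.1. Conventions

Spaces are locally compact and Hausdorff. We write $H_c$ for sheaf cohomology with compact supports, $H^{BM}_j(Y)=H^j_c(Y)^\vee$, and $[m]=\{1,\dots,m\}$. We use two standard facts [Br, Chapter II].

**(T1)** A closed subspace $Z\subset Y$ gives a long exact sequence
$$\cdots\to H^{BM}_j(Z)\to H^{BM}_j(Y)\to H^{BM}_j(Y\smallsetminus Z)\to H^{BM}_{j-1}(Z)\to\cdots,$$
natural for proper maps of pairs.

**(T2)** There is a Künneth isomorphism $H_c(Y\times Y')\cong H_c(Y)\otimes H_c(Y')$, with the Koszul sign for the exchange of factors. Cross product with a class of $H^{BM}(Y')$ maps the sequence of $(Y,Z)$ to that of $(Y\times Y',Z\times Y')$.

Until the end of Section 3 we assume only that, for some $d\ge2$,
$$\dim H_c(M)<\infty,\qquad H^d_c(M)\cong k,\qquad H^j_c(M)=0\ \text{ for } j>d. \tag{H}$$
We fix a generator $[M]$ of $H^{BM}_d(M)$.

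**Comment.** A connected oriented pseudomanifold of finite type satisfies (H). Here, as in [Ar], connectedness is taken in the sense that makes $H_c^d(M)$ a line, that is, the regular part is connected. This is necessary, since $\dim H^0_{BM}(M^m)=(\dim H^d_c(M))^m$.

### 1.2. The families $L_a^i$ and $D_a^i$

For $a,m\ge0$ and $i\in\mathbb Z$, put
$$L^i_a(m)=H^i_{BM}(\Delta_{\le m-a}M^m),\qquad D^i_a(m)=H^i_{BM}(\Delta_{m-a}M^m).$$
Thus $L_0$ comes from $M^m$ and $D_0$ from $F_m(M)$. Both groups vanish when $a>m$.

Adding a coordinate gives a closed inclusion of pairs
$$(\Delta_{\le m-a}M^m,\ \Delta_{\le m-a-1}M^m)\times M\ \subset\ (\Delta_{\le m+1-a}M^{m+1},\ \Delta_{\le m-a}M^{m+1}).$$
Cross product with $[M]$, followed by the direct image under this inclusion, defines $S_m$-equivariant maps
$$\phi_m:L^i_a(m)\to L^i_a(m+1),\qquad \phi_m:D^i_a(m)\to D^i_a(m+1).$$
The second map restricts $x\times[M]$ to the open set where the last coordinate differs from the others. That set is open and closed in $\Delta_{m+1-a}M^{m+1}$, and the class is extended by zero. These are the transition maps of [Ar, §9.1].

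By (T1) and (T2) there are long exact sequences, equivariant and compatible with $\phi$:
$$\cdots\to L^{i-d}_{a+1}\to L^i_a\to D^i_a\to L^{i+1-d}_{a+1}\to L^{i+1}_a\to\cdots \tag{1}$$

### 1.3. Strata

Let $\pi$ be a partition of the set $[m]$ into $m-a$ blocks. Let $F_\pi$ consist of the tuples in which two coordinates agree exactly when their indices lie in the same block. Each $F_\pi$ is closed in $\Delta_{m-a}M^m$, so this space is the topological sum of the $F_\pi$. Numbering the blocks by their least elements identifies $F_\pi$ with $F_{m-a}(M)$. Hence
$$D^i_a(m)=\bigoplus_\pi D^i_0(m-a). \tag{2}$$
The following properties are immediate from the definitions.

- **(S1)** $S_m$ permutes the summands as it permutes the partitions. A permutation that moves only singletons of $\pi$ acts on the summand $\pi$ as the corresponding permutation of the blocks. (The two permutations have the same sign, so the twists agree.)
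- **(S2)** $\phi_m$ sends the summand $\pi$ to the summand $\pi\cup\{\{m+1\}\}$ by the map $\phi_{m-a}$ of $D_0^i$.
- **(S3)** $\pi$ has at most $a$ blocks that are not singletons, and together they contain at most $2a$ elements.

**1.4. Lemma.** *The spaces $L^i_a(m)$ and $D^i_a(m)$ are finite-dimensional, and they vanish for $i<0$.*

*Proof.* We use induction on $m$. For $a\ge1$, the claim for $D_a(m)$ follows from (2). The claim for $L_a(m)$, $a\ge1$, then follows from (1) by descending induction on $a$. It holds for $L_0(m)$ by (H) and the Künneth formula. Finally (1) gives it for $D_0(m)$. ∎

## 2. Families of representations

### 2.1. Definitions

A *family* $A$ is a sequence of finite-dimensional $S_m$-modules $A(m)$, $m\ge0$, with $S_m$-equivariant maps $\phi_m:A(m)\to A(m+1)$.

Let $V_\nu$ be the irreducible module attached to a partition $\nu$. For $m\ge|\lambda|+\lambda_1$, put $V(\lambda)_m=V_{(m-|\lambda|,\lambda_1,\lambda_2,\dots)}$. For smaller $m$, put $V(\lambda)_m=0$. Let $c_\lambda(m)$ be the multiplicity of $V(\lambda)_m$ in $A(m)$, taken to be $0$ when $V(\lambda)_m=0$.

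- $A$ is *monotone at $m$* if, for every nonzero submodule $W\cong V(\lambda)_m^{\oplus r}$ of $A(m)$, the $S_{m+1}$-module generated by $\phi_m(W)$ contains $V(\lambda)_{m+1}^{\oplus r}$.
- $A$ is *stable at $m$* if $\phi_m$ is injective, its image generates $A(m+1)$, and $c_\lambda(m)=c_\lambda(m+1)$ for all $\lambda$.

An $S_m$-module has *weight $\le w$* if $|\lambda|\le w$ for all its constituents $V(\lambda)_m$. For $w<0$ this means that the module is zero. A family has weight $\le w$ if all its terms do.

### 2.2. Coinvariants

For an $S_m$-module $W$ and $0\le t\le m$, let $\Phi_tW$ be the coinvariants of the subgroup $S_{m-t}$ that permutes the last $m-t$ letters. This is an exact functor to $S_t$-modules. For a family $A$, put $\Phi_{t,n}(A)=\Phi_tA(t+n)$, and $\Phi_{t,n}(A)=0$ for $n<0$. The maps $\phi$ induce maps
$$T:\Phi_{t,n}(A)\to\Phi_{t,n+1}(A).$$

Pieri's rule [Ma, I.5] says that, for $m\ge|\lambda|+\lambda_1$, the module $\Phi_tV(\lambda)_m$ is the sum of the $V_\nu$ with $|\nu|=t$ and
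$$m-|\lambda|\ge\nu_1\ge\lambda_1\ge\nu_2\ge\lambda_2\ge\cdots.$$
It also says that inducing from $S_m$ to $S_{m+1}$ adds one box to a diagram. For $m\ge|\lambda|+\lambda_1$ we therefore have:

- **(P1)** $\Phi_tV(\lambda)_m$ is nonzero exactly when $t\ge|\lambda|$, and it equals $V_\lambda$ when $t=|\lambda|$. Its dimension does not decrease with $m$.
- **(P2)** Every constituent of $\operatorname{Ind}_{S_m}^{S_{m+1}}V(\lambda)_m$ other than $V(\lambda)_{m+1}$ is a $V(\nu)_{m+1}$ with $|\nu|=|\lambda|+1$.

**Lemma 2.2.** *Let $w\ge0$. An $S_m$-module has weight $\le w$ if and only if it is spanned by vectors each of which is fixed by all permutations of some set of at least $m-w$ letters.*

*Proof.* Both conditions hold when $w\ge m$. Otherwise, (P1) shows that $V(\lambda)_m$ contains a nonzero vector of this kind exactly when $|\lambda|\le w$. The translates of such a vector span $V(\lambda)_m$. Conversely, if a module is spanned by such vectors, so is each of its irreducible quotients. ∎

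### 2.3. A criterion for stability

**Proposition 2.3.** *Let $A$ be a family of weight $\le w$, and fix $m$. Consider the maps $T:\Phi_tA(m)\to\Phi_tA(m+1)$ for $0\le t\le\min(w,m)$.*

a) *If they are injective, $A$ is monotone at $m$.*

b) *If they are bijective and $m\ge w$, $A$ is also stable at $m$.*

*Proof.* (a) Let $W\cong V(\lambda)_m^{\oplus r}$ be a nonzero submodule of $A(m)$, and take $t=|\lambda|$. Let $W'$ be the module generated by $\phi_m(W)$, and let $r'$ be the multiplicity of $V(\lambda)_{m+1}$ in $W'$. Since $W'$ is a quotient of $\operatorname{Ind}W$, (P1) and (P2) give $\Phi_tW'\cong V_\lambda^{\oplus r'}$. Now $T$ embeds $\Phi_tW\cong V_\lambda^{\oplus r}$ in $\Phi_tW'$, so $r'\ge r$.

(b) By (a), $\phi_m$ kills no irreducible submodule, so it is injective. Also by (a), $c_\lambda(m)\le c_\lambda(m+1)$ for all $\lambda$. For $t\le w$, the bijectivity of $T$ gives
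$$\sum_\lambda c_\lambda(m)\dim\Phi_tV(\lambda)_m=\sum_\lambda c_\lambda(m+1)\dim\Phi_tV(\lambda)_{m+1}.$$
By (P1), each term on the left is at most the corresponding term on the right. So they are equal, and the terms with $|\lambda|=t$ give $c_\lambda(m)=c_\lambda(m+1)$. This covers all $\lambda$ that occur in $A$.

Finally, by (a), the module generated by the image of $\phi_m$ contains each $V(\lambda)_{m+1}$ at least $c_\lambda(m)=c_\lambda(m+1)$ times. It is therefore all of $A(m+1)$. ∎

### 2.4. Bounds and long exact sequences

**Definition.** Let $A^\bullet=(A^i)_{i\in\mathbb Z}$ be a sequence of families, and let $w\in\mathbb Z$. We say that $A^\bullet$ is *$w$-bounded in degree $i$* if $A^i$ has weight $\le w$ and, for all $t\ge0$ and all integers $n\ge w$,

- $T:\Phi_{t,n}(A^i)\to\Phi_{t,n+1}(A^i)$ is surjective;
- $T:\Phi_{t,n}(A^{i+1})\to\Phi_{t,n+1}(A^{i+1})$ is injective.

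The condition becomes weaker as $w$ grows. Surjectivity in degree $i$ is paired with injectivity in degree $i+1$ so that nothing is lost in a long exact sequence.

**Lemma 2.4.** *Let $\cdots\to A^i\to B^i\to C^i\to A^{i+1}\to\cdots$ be a long exact sequence of families. If $A^\bullet$ and $C^\bullet$ are $w$-bounded in degree $i$, so is $B^\bullet$.*

*Proof.* Every constituent of $B^i(m)$ occurs in $A^i(m)$ or in $C^i(m)$, which bounds the weight. For $n\ge w$, apply the exact functors $\Phi_{t,n}$ and $\Phi_{t,n+1}$ to
$$A^i\to B^i\to C^i\to A^{i+1}\to B^{i+1}\to C^{i+1}.$$
The map $T$ between the two resulting rows is surjective at $A^i$ and $C^i$, and injective at $A^{i+1}$ and $C^{i+1}$. By the two halves of the five lemma, it is surjective at $B^i$ and injective at $B^{i+1}$. ∎

## 3. Stability of the families $\{H^i_{BM}(\Delta_{?m-a}M^m)\}_m$

The next two lemmas use the following elementary fact. Suppose that a finite group permutes the summands of a direct sum. Then its coinvariants are obtained by choosing one summand in each orbit and taking the coinvariants of that summand under its stabilizer.

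### 3.1. Cartesian powers

**Lemma 3.1.** *The family $L_0^i$ has weight $\le i$. The map $T:\Phi_{t,n}(L^i_0)\to\Phi_{t,n+1}(L^i_0)$ is always injective, and it is surjective for $n\ge i$.*

*Proof.* We may assume $i\ge0$. Choose a homogeneous basis of $H^{BM}(M)$ that contains $[M]$. Then $L^i_0(m)$ has a basis of words $b_1\times\cdots\times b_m$ with $\sum_j(d-\deg b_j)=i$, and $S_m$ permutes these words up to sign. By (H), at most $i$ letters of a word differ from $[M]$. Exchanging two letters equal to $[M]$ gives the Koszul sign $(-1)^d$, which the twist cancels. Lemma 2.2 now bounds the weight.

Let $S_n$ act on the last $n$ places of the words of length $t+n$. Every orbit contains a word $u\times[M]^{n-s}$, where $u$ has length $t+s$ and its last $s$ letters differ from $[M]$. Here $s\le i$, and $u$ is unique up to $S_s$. The stabilizer is $G_u\times S_{n-s}$ with $G_u\subset S_s$, and the second factor acts trivially. Choosing one $u$ in each $S_s$-orbit, we get
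$$\Phi_{t,n}(L^i_0)=\bigoplus_{u\,:\,s\le n}(ku)_{G_u}.$$
The map $T$ is the inclusion of the summands with $s\le n$ among those with $s\le n+1$. ∎

### 3.2. From $F_m$ to $\Delta_{m-a}$

**Lemma 3.2.** *If $D_0^\bullet$ is $w$-bounded in degree $i$, then $D_a^\bullet$ is $(w+2a)$-bounded in degree $i$.*

*Proof.* We first bound the weight. If $w<0$, then $D^i_a=0$ by (2). If $w\ge0$, Lemma 2.2 shows that each summand of (2) is spanned by vectors fixed by the permutations of some set of at least $m-a-w$ blocks. By (S3), at least $m-2a-w$ of these blocks are singletons. By (S1) and Lemma 2.2, $D^i_a$ has weight $\le w+2a$.

Now let $S_n$, permuting the last $n$ letters, act on the partitions of $[t+n]$ into $t+n-a$ blocks. Every orbit contains a partition made of

- a partition $\rho$ of $[t+s]$ in which none of $t+1,\dots,t+s$ is a singleton, and
- $n-s$ further singletons.

Here $\rho$ is unique up to $S_s$, and $s\le2a$ by (S3). The stabilizer is $G_\rho\times S_{n-s}$ with $G_\rho\subset S_s$. The $b=t+s-a$ blocks of $\rho$ come first in our numbering. So, by (S1), the $S_{n-s}$-coinvariants of this summand of $D^j_a(t+n)$ are $\Phi_{b,n-s}(D^j_0)$. Choosing one $\rho$ in each $S_s$-orbit, we get, for all $j$ and $n$,
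$$\Phi_{t,n}(D^j_a)=\bigoplus_\rho\big(\Phi_{b,n-s}(D^j_0)\big)_{G_\rho}. \tag{3}$$
The index set does not depend on $n$, because the terms with $s>n$ are zero.

By (S2), $T$ acts on each summand through the map $T$ of $D^j_0$. This map commutes with $G_\rho$, since $\phi$ is equivariant. Taking $G_\rho$-coinvariants preserves injections and surjections, and $n\ge w+2a$ implies $n-s\ge w$. The cases $j=i$ and $j=i+1$ of (3) complete the proof. ∎

### 3.3. The induction

Put $\varepsilon=2$ if $d=2$, and $\varepsilon=1$ if $d\ge3$. Thus $\varepsilon\ge1$ and $\varepsilon(d-1)\ge2$.

**Proposition 3.3.** *For all $a\ge0$ and $i\in\mathbb Z$, both $D^\bullet_a$ and $L^\bullet_a$ are $(\varepsilon i+2a)$-bounded in degree $i$.*

*Proof.* For $i\le-2$, all the groups involved vanish by Lemma 1.4. Fix $i\ge-1$, and assume the statement in all lower degrees and for all $a$.

*The case of $D_0$.* By Lemma 3.1, $L_0^\bullet$ is $\varepsilon i$-bounded in degree $i$. (For $i=-1$, recall that $L_0^{-1}=0$.) By induction, $L_1^\bullet$ is $\varepsilon i$-bounded in degree $i+1-d$, because
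$$\varepsilon(i+1-d)+2\le\varepsilon i.$$
Apply Lemma 2.4 to the sequence (1) in the form $L_0^\bullet\to D_0^\bullet\to L_1^{\bullet+1-d}$. It shows that $D_0^\bullet$ is $\varepsilon i$-bounded in degree $i$.

*The case of $D_a$.* This now follows from Lemma 3.2.

*The case of $L_a$.* By induction, $L^\bullet_{a+1}$ is $(\varepsilon i+2a)$-bounded in degree $i-d$, because
$$\varepsilon(i-d)+2(a+1)\le\varepsilon i+2a.$$
Apply Lemma 2.4 to the sequence (1) in the form $L^{\bullet-d}_{a+1}\to L^\bullet_a\to D^\bullet_a$. ∎

### 3.4. The stability theorem

**Theorem 3.4.** *Let $M$ satisfy* (H), *let $a,i\ge0$, and put $w=\varepsilon i+2a$. Let $A$ be either of the families $\{H^i_{BM}(\Delta_{?m-a}M^m)\}_m$.*

a) *$A$ is monotone and stable at every $m\ge2w$. This range is $m\ge4i+4a$ if $d=2$, and $m\ge2i+4a$ if $d\ge3$.*

b) *For $m\ge2w$, the character of $A(m)$ is given by a single polynomial in the numbers of cycles of each length, and $\dim A(m)$ by a single polynomial in $m$.*

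c) *The dimension of $A(m)^{S_m}$ is constant for $m\ge w$.*

*Proof.* By Proposition 3.3 in degrees $i$ and $i-1$, the family $A$ has weight $\le w$, and $T:\Phi_{t,n}(A)\to\Phi_{t,n+1}(A)$ is bijective for all $t\ge0$ and $n\ge w$. The case $t=0$ is (c).

If $m\ge2w$ and $t\le w$, then $m-t\ge w$. So Proposition 2.3 gives (a).

For each $\lambda$, one polynomial in the cycle counts gives the character of $V(\lambda)_m$ for all $m\ge|\lambda|+\lambda_1$ [Ma, I.7, Example 14]. The multiplicities in $A(m)$ are constant for $m\ge2w$, so the characters are polynomial in that range. Evaluating at the identity gives the dimensions. ∎

**3.5. Comments on odd dimensions.**

a) For even $d$, the number in (c) is the Borel–Moore Betti number of the quotient $\Delta_{?m-a}M^m/S_m$. For odd $d$ it is, as in [Ar], the Betti number with coefficients twisted by the sign. For $F_m(M)/S_m$ with $M$ an oriented manifold, it is the ordinary Betti number in both cases.

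b) For odd $d$ there is a second natural action on (2), in which the twist is the sign of the induced permutation of the blocks. This is the action on ordinary cohomology when $M$ is an oriented manifold. It agrees with ours for $a=0$ and satisfies (S1) and (S2). So Lemma 3.2, and with it Theorem 3.4, holds for this action too.

## 4. The $i$-acyclic case

A space $X$ is *$i$-acyclic* if the natural map $H_c(X)\to H(X)$ is zero. Except in Comment 4.2, the actions in this section are not twisted.

### 4.1. Splitting

**Proposition 4.1** ([Ar, §3]). *Let $X$ be $i$-acyclic and $1\le\ell\le m$. The restriction $H_c(\Delta_{\le\ell}X^m)\to H_c(\Delta_{\le\ell-1}X^m)$ is zero. Hence there are exact sequences of $S_m$-modules*
$$0\to H^{j-1}_c(\Delta_{\le\ell-1}X^m)\to H^j_c(\Delta_\ell X^m)\to H^j_c(\Delta_{\le\ell}X^m)\to0. \tag{4}$$

Splicing these sequences gives the exactness of the fundamental complexes of [Ar].

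*Proof* (after Arabia). We use induction on $\ell$. For $\ell=1$ the target is zero. For $\ell\ge2$, put
$$Y=\Delta_{\le\ell-1}X^{m-1},\qquad U=\Delta_{\ell-1}X^{m-1},\qquad Z=\Delta_{\le\ell-1}X^m.$$
There are closed inclusions $Z\subset Y\times X\subset\Delta_{\le\ell}X^m$. By induction and the Künneth formula, $H_c(U\times X)\to H_c(Y\times X)$ is onto. It therefore suffices to show that restriction from $U\times X$ to $Z'=Z\cap(U\times X)$ vanishes on $H_c$.

The space $Z'$ is the union of the graphs of the coordinate maps $U\to X$, so its projection $q$ to $U$ is proper. Let $p$ be its projection to $X$. A class $\beta\times\alpha$ restricts to $q^*\beta\smile p^*\bar\alpha$. Here $q^*\beta\in H_c(Z')$, and $\bar\alpha$ is the image of $\alpha$ in $H(X)$, which is zero. ∎

**4.2. Comment.** Suppose that $M$ satisfies (H) and is $i$-acyclic. Then (1) breaks into sequences
$$0\to L^i_a\to D^i_a\to L^{i+1-d}_{a+1}\to0.$$
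By induction on $i$, the maps $T$ are then injective for all $n$. Indeed, this holds for $L^i_0$ by Lemma 3.1, then for $D^i_0$ by the sequence above, then for $D^i_a$ by (3), and finally for its subfamily $L^i_a$. By Proposition 2.3(a), all these families are monotone at every $m$. This contains the range $m\ge i+a$ of [Ar, §9.2].

### 4.3. The character of $H_c(F_m(X))$

Let $X$ be $i$-acyclic with $\dim H_c(X)<\infty$. The induction of Lemma 1.4 shows that every $H_c(\Delta_{?\ell}X^m)$ is finite-dimensional. Let $P(z)=\sum_j\dim H^j_c(X)\,z^j$, let $\mu$ be the Möbius function, and put
$$p_e=\frac{P(-z^e)}{z^e},\qquad \gamma_r=\frac1r\sum_{e\mid r}\mu(r/e)\,p_e.$$
For $\sigma\in S_m$ and an invariant subspace $Y\subset X^m$, write $\chi_\sigma(Y)=\sum_j\operatorname{tr}(\sigma\mid H^j_c(Y))\,(-z)^j$.

**Theorem 4.3** ([Ar, §10]). *If $\sigma\in S_m$ has $N_r$ cycles of length $r$, then*
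$$z^{-m}\chi_\sigma(F_m(X))=\prod_{r=1}^m r^{N_r}\,\gamma_r(\gamma_r-1)\cdots(\gamma_r-N_r+1).$$

Products of this shape are familiar from equivariant Euler characteristics [Ge] and from point counts over finite fields. The proof is a count of the same kind.

*Proof.* Call the left side $f(\sigma)$. By (4),
$$z^{-\ell}\chi_\sigma(\Delta_{\le\ell}X^m)=z^{-\ell}\chi_\sigma(\Delta_\ell X^m)+z^{-(\ell-1)}\chi_\sigma(\Delta_{\le\ell-1}X^m).$$
A stratum $F_\pi$ contributes to the trace only if $\sigma\pi=\pi$. In that case $\sigma$ acts on it through the induced permutation $\sigma_\pi$ of the blocks.

By the Künneth formula, $z^{-m}\chi_\sigma(X^m)=\prod_ep_e^{N_e}$. Indeed, for one cycle of length $e$, a basis vector of degree $j$ contributes $(-1)^{j(e-1)}(-z)^{je}=(-z^e)^j$. Summing over $\ell$, we obtain
$$\prod_ep_e^{N_e}=\sum_{\sigma\pi=\pi}f(\sigma_\pi). \tag{5}$$
The partition into singletons contributes $f(\sigma)$, and all other terms involve fewer than $m$ letters. So (5) determines $f(\sigma)$ recursively as $Q_\sigma(p_1,\dots,p_m)$, for an integer polynomial $Q_\sigma$ that does not depend on $X$.

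To identify $Q_\sigma$, take a finite set $E$ and a permutation $\tau$ of $E$ with $g_r$ cycles of length $r$, for $r\le m$. Then $\tau^e$ has $p'_e=\sum_{r\mid e}rg_r$ fixed points. The number of maps $x:[m]\to E$ with $x\sigma=\tau x$ is $\prod_e(p'_e)^{N_e}$. Let $f'(\sigma)$ be the number of injective ones. Sorting the maps by their partition into fibres shows that $p'$ and $f'$ satisfy (5). Hence $f'(\sigma)=Q_\sigma(p'_1,\dots,p'_m)$.

An injective $x$ sends the $r$-cycles of $\sigma$ to distinct $r$-cycles of $\tau$, each in one of $r$ ways. Therefore
$$Q_\sigma(p'_1,\dots,p'_m)=\prod_rr^{N_r}\,g_r(g_r-1)\cdots(g_r-N_r+1).$$
This holds for all $(g_1,\dots,g_m)\in\mathbb N^m$, so it is an identity of polynomials in the $g_r$. By Möbius inversion, substituting $g_r=\gamma_r$ turns $p'_e$ into $p_e$, and the theorem follows. ∎

The proof also gives the characters of the generalized configuration spaces. The quantity $z^{-\ell}\chi_\sigma(\Delta_{?\ell}X^m)$ is the part of the right side of (5) indexed by the partitions with exactly $\ell$, respectively at most $\ell$, blocks.
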